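# The fermionic basis of the Virasoro Verma module at all levels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the continuum counterpart of the completeness theorem for the fermionic basis of the XXZ chain. For generic central charge, the Verma module modulo the quantum KdV integrals of motion has a unique fermionic basis with the reflection properties conjectured by Negro and Smirnov. This was known up to level 10. We prove it at every level, give a formula for the basis, and deduce the general solution of the reflection relations for one-point functions of descendant fields in the sine- and sinh-Gordon models. The main step is a monodromy theorem: the doubly infinite product of Liouville reflection operators is the reflection operator of the deformed Virasoro algebra.

## 1. Introduction

### 1.1. The problem and previous results

Boos, Jimbo, Miwa and Smirnov [1] proved that the creation operators of the XXZ chain generate all quasi-local operators. The anticommutation relations assumed there were proved in [2].

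The applications to quantum field theory [3, 4] rest on a continuum version of this statement. The Verma module modulo the local integrals of motion should have a basis $\boldsymbol\beta^*_{I^+}\boldsymbol\gamma^*_{I^-}\Phi_a$, indexed by pairs of equally large sets of odd positive integers.

Negro and Smirnov [6] made this a precise algebraic conjecture; see also [8, §2]. Fateev, Fradkin, Lukyanov, Zamolodchikov and Zamolodchikov [5] had found that one-point functions are constrained by two reflections, $a\to-a$ and $a\to Q-a$, and had solved the constraints at level 2. The conjecture says that both reflections act on the fermionic basis by exchanging $\boldsymbol\beta^*$ and $\boldsymbol\gamma^*$, up to explicit factors.

The basis was computed up to level 6 in [3], at level 8 in [7], and at level 10 in [6]. No general theorem was available [9, §6.2]. The recent paper [10] treats the free fermion point.

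### 1.2. Setting

Fix $b\in\mathbb C$ with $b^2\notin\mathbb Q$, and put
$$Q=b+b^{-1},\quad \nu=b/Q,\quad \bar\nu=1-\nu,\quad P=2a-Q,\quad y=a/Q .$$
Let $\mathcal F=\mathbb C[x_1,x_2,\dots]$, where $x_k$ has level $k$, and let $N$ be the level operator. Set
$$J(z)=-\frac{2a}z+\sum_{k\ge1}\big(x_kz^{k-1}-2k\,z^{-k-1}\partial_{x_k}\big),\qquad L(z)=-\tfrac14:\!J^2\!:+\tfrac Q2\,\partial_zJ .$$
This is a Virasoro action with $c=1+6Q^2$ and highest weight $a(Q-a)$. For $k\ge1$,
$$L_{-k}=\frac{P+kQ}2\,x_k-\frac14\sum_{i+j=k}x_ix_j+\sum_{j\ge1}j\,x_{j+k}\partial_{x_j}.\tag{1.1}$$

Let $V$ be the Verma module with basis $L_{-\mu}\Phi_a$, where $\mu$ runs over partitions. Let $\iota_a:V\to\mathcal F$ be the module map sending $\Phi_a$ to $1$. The two reflections and their product are
$$C:x_k\mapsto-x_k,\qquad \mathsf S(P)=\iota_{Q-a}\,\iota_a^{-1},\qquad \mathsf R(P)=C\,\mathsf S(P).$$

We use three known facts.

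**(F1)** [11] On level $n$, $\det\iota_a$ is a nonzero constant times $\prod_{i,j\ge1}(P+ib+jb^{-1})^{p(n-ij)}$, where $p$ counts partitions.

**(F2)** [12, Chapters 4 and 14] $\mathsf R$ satisfies the Yang–Baxter equation, written out in (3.2).

**(F3)** [13] For all but countably many $b$, the following holds. For each odd $n\ge1$ there is a normally ordered differential polynomial $W_{n+1}=L^{(n+1)/2}+\cdots$ in $L(z)$, of weight $n+1$, such that $\mathbf i_n=\operatorname{Res}_zW_{n+1}(z)$ is invariant under $J\to-J$.

We assume that $b$ is as in (F3). The $\mathbf i_n$ are the local integrals of motion, and $\mathbf i_n$ raises the level by $n$. Over the field $\mathbb C(a)$, put
$$V^{\rm quo}=V\Big/\sum_n\mathbf i_nV.$$
The sign $\equiv$ means equality modulo the images of the $\mathbf i_n$, taken at the value of $a$ appearing on the right-hand side.

### 1.3. Results

For a partition $\lambda$ with Frobenius coordinates $(\alpha_i\,|\,\beta_i)$, put $I^+=\{2\alpha_i+1\}$ and $I^-=\{2\beta_i+1\}$. Let $\lambda'$ be its transpose and $h_\lambda$ the product of its hook lengths. Define
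$$\varpi_\lambda(a)=\prod_{m\in I^+}(2a+mb^{-1})\prod_{n\in I^-}(2a+nb),$$
$$\Gamma_\lambda(y)=\prod_{m\in I^+}\frac{\Gamma(y+m\bar\nu/2)}{\Gamma(y-m\nu/2)}\prod_{n\in I^-}\frac{\Gamma(y+n\nu/2)}{\Gamma(y-n\bar\nu/2)} .$$

**Theorem A.** *There is a unique family $f_\lambda\in V^{\rm quo}$, with $f_\lambda$ of level $2|\lambda|$, such that the coefficient of $L_{-2}^{|\lambda|}\Phi_a$ in $f_\lambda$ is $1/h_\lambda$ and $F_\lambda(a)=\iota_af_\lambda$ satisfies*
$$\mathsf S(P)F_\lambda(a)\equiv F_{\lambda'}(Q-a),\qquad \frac{C\,F_\lambda(a)}{\varpi_\lambda(a)}\equiv\frac{F_{\lambda'}(-a)}{\varpi_{\lambda'}(-a)} .\tag{1.2}$$
*It has the following properties.*

1. *The $f_\lambda$ form a basis of $V^{\rm quo}$. For any representatives of the right level, the vectors $\mathbf i_1^{k_1}\mathbf i_3^{k_3}\cdots f_\lambda$ form a basis of $V$ over $\mathbb C(a)$.*
2. *Each $f_\lambda$ has a representative whose coefficients in the basis $L_{-\mu}\Phi_a$ are polynomials in $a$.*
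3. *With $k=|\lambda|$,*
$$F_\lambda(a)\equiv\frac{Q^k}{\Gamma_\lambda(y)}\lim_{n\to\infty}n^{2k}\,\mathsf R(P+2Q)\,\mathsf R(P+4Q)\cdots\mathsf R(P+2nQ)\,s_\lambda .\tag{1.3}$$
*Here $s_\lambda$ is the Schur function whose $j$-th power sum is $g_jx_{2j}$, and*
$$g_j=\frac{2^{j-1}j}{(2j-1)!!}\prod_{i=1}^{j-1}\big(ib-(j-i)b^{-1}\big).\tag{1.4}$$

Relations (1.2) are the defining properties of the fermionic basis in [6, 8]. Up to an ordering sign, the vector $\boldsymbol\beta^{{\rm CFT}*}_{I^+}\boldsymbol\gamma^{{\rm CFT}*}_{I^-}\Phi_a$ of those papers is $\big(\prod_i\alpha_i!\,\beta_i!\big)f_\lambda$. By uniqueness, the duality $b\to b^{-1}$ exchanges $f_\lambda$ and $f_{\lambda'}$, as predicted there.

A normalized one-point function is a bilinear form $G_a$ on $\mathcal F$, with one argument for each chirality. It is meromorphic in $a$ and vanishes on the images of the $\mathbf i_n$. The reflection relations of [5] are
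$$G_{-a}(Cv,C\bar v)=G_a(v,\bar v)=G_{Q-a}(\mathsf Sv,\mathsf S\bar v).\tag{1.5}$$
Put
$$D_\lambda(y)=\prod_{m\in I^+}\Gamma\big(y+\tfrac{m\bar\nu}2\big)\Gamma\big(1-y+\tfrac{m\nu}2\big)\prod_{n\in I^-}\Gamma\big(y+\tfrac{n\nu}2\big)\Gamma\big(1-y+\tfrac{n\bar\nu}2\big).$$

**Corollary B.** *The solutions of (1.5) are exactly the forms*
$$G_a(F_\lambda,F_\mu)=\frac{\Omega_{\lambda\mu}(y)}{D_\lambda(y)D_\mu(y)},$$
*where the $\Omega_{\lambda\mu}$ are meromorphic and $\Omega_{\lambda\mu}(y+1)=\Omega_{\lambda\mu}(y)=\Omega_{\lambda'\mu'}(-y)$.*

The two reflections compose to a difference equation in $P$ with step $2Q$. We compute its monodromy for a generic step $Q/\epsilon$. Put
$$R(u)=\mathsf R(Qu/\epsilon),\qquad B(u)=\lim_{n\to\infty}R(u-n)R(u-n+1)\cdots R(u+n),\qquad \check B=CB .$$
Let $q_1=e^{2\pi i\nu\epsilon}$ and $q_2=e^{2\pi i\bar\nu\epsilon}$. The free-field current of the deformed Virasoro algebra [14] is
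$$\mathcal T_u(z)=e^{-\pi iu}\Lambda(z)+e^{\pi iu}:\!\Lambda(q_1q_2z)^{-1}\!:,$$
where
$$\Lambda(z)=\exp\Big(-\sum_{k\ge1}\frac{(1-q_1^k)(1-q_2^k)}{k(1+q_1^kq_2^k)}\,p_kz^k\Big)\exp\Big(\sum_{k\ge1}z^{-k}\partial_{p_k}\Big).$$

**Theorem C.** *For all but countably many $\epsilon$ there are nonzero constants $\chi_k$ such that, with $p_k=\chi_kx_k$,*
$$\check B(u)\,\mathcal T_u(z)=\mathcal T_{-u}(z)\,\check B(u),\qquad\check B(u)1=1 .$$

Theorem C is of Kohno–Drinfeld type. Such theorems are known for the rational qKZ equation of $\mathfrak{sl}_2$ [15], for abelian qKZ equations [16], and in the $K$-theoretic setting [17]. The link between the sinh-Gordon model and the deformed Virasoro algebra at $q_1q_2=-1$ comes from the theory of form factors [18, 19], where a fermionic structure was found in [20]. These works suggested our approach, but the proofs do not use them.

We take (1.2) as the definition of the basis, following [6]. We do not construct the scaling limit of the lattice fermions. Nor do we prove the determinant formulas of [3, 4], which select particular functions $\Omega_{\lambda\mu}$.

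Sections 2–4 prove Theorem C. Section 5 finds free fermions at $\epsilon=1/2$. Sections 6 and 7 prove Theorem A and Corollary B. All limits and estimates are taken on a fixed level.

## 2. The connection matrix

Write
$$t=e^{\pi i\epsilon},\qquad \omega=e^{\pi i(\nu-\bar\nu)\epsilon},\qquad \tau_k=t^k+t^{-k},$$
$$\theta_k=\omega^k+\omega^{-k}-\tau_k=4\sin(\pi k\nu\epsilon)\sin(\pi k\bar\nu\epsilon).$$
Thus $q_1=t\omega$ and $q_2=t/\omega$. Call $\epsilon$ *generic* if $t$ is not a root of unity, all $\theta_k\ne0$, and $(\omega+\omega^{-1})(\tau_1^2-1)\ne\pm\tau_1$. This excludes countably many values.

By (1.1), $\mathsf R(P)$ sends the vector $L_{-\mu}1$ to the same expression with $Q$ replaced by $-Q$ and $P$ unchanged. If $\mu$ has $l$ parts, then
$$L_{-\mu}1=(P/2)^l\Big(x_\mu+P^{-1}\big(Q|\mu|x_\mu+\text{terms free of }Q\big)+O(P^{-2})\Big).\tag{2.1}$$
Together with $\mathsf S(-P)\mathsf S(P)=1$, this gives
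$$R(u)=1-2\epsilon N/u+O(u^{-2}),\qquad CR(-u)C=R(u)^{-1}.\tag{2.2}$$

Dividing $R(u)$ by the scalar $\big(\frac{u-\epsilon}{u+\epsilon}\big)^N$ leaves $1+O(u^{-2})$. Hence $B(u)$ and
$$Y(u)=\lim_{n\to\infty}R(u+1)\cdots R(u+n)\,n^{2\epsilon N}$$
converge away from the poles of the factors, locally uniformly in $u$ and in $\epsilon\neq0$. The function $Y$ is Birkhoff's canonical solution of $Y(u-1)=R(u)Y(u)$. In any right half-plane it has an asymptotic expansion $u^{2\epsilon N}(1+Y_1u^{-1}+\cdots)$.

By (2.2), $B(u)=CY(-u-1)^{-1}C\,Y(u)$. Since $B$ is 1-periodic,
$$CY(u)=Y(-u-1)\check B(u),\qquad CR(u)\,Y(u)=Y(-u)\check B(u).\tag{2.3}$$

As $u\to+i\infty$ we have $B(u)\to t^{2N}$. So, as a function of $w=e^{2\pi iu}$,
$$\check B=T\,K(w),\qquad T=Ct^{2N},\qquad K(w)=1+wH+O(w^2).$$
The Taylor coefficients of $K$ are holomorphic in $\epsilon\ne0$, and $K1=1$. By (F1), on level $n$,
$$\det K=\prod_{i,j\ge1}\Big(\frac{1-wq_1^{-i}q_2^{-j}}{1-wq_1^iq_2^j}\Big)^{p(n-ij)}.$$
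We need only two consequences:
$$H|_{\text{level }1}=t^2-t^{-2},\qquad \operatorname{tr}H|_{\text{level }2}=t^2-t^{-2}+(t^3-t^{-3})(\omega+\omega^{-1}).\tag{2.4}$$

## 3. The braid relation

Every level-preserving operator $X$ on $\mathcal F$ is uniquely a normally ordered series $X(\xi,\eta)$ in $\xi_k=x_k$ and $\eta_k=\tau_k\partial_{x_k}$. On the larger space $\mathbb C[\xi_k,\xi'_k:k\ge1]$, put
$$\eta_k=\tau_k\partial_{\xi_k}-\partial_{\xi'_k},\qquad \eta'_k=\tau_k\partial_{\xi'_k}-\partial_{\xi_k}.$$
There we write $X=X(\xi,\eta)$ and $X'=X(\xi',\eta')$.

**Proposition 1.** *For generic $\epsilon$, with multiplicative arguments,*
$$\check B(v)\,\check B'(vw)\,\check B(w)=\check B'(w)\,\check B(vw)\,\check B'(v).\tag{3.1}$$

*Proof.* On a fixed level, the Taylor coefficients of both sides are meromorphic in $\epsilon$. We may therefore assume that $\epsilon$ is small and purely imaginary.

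*Step 1: notation.* Let $\mathfrak h$ be the Euclidean plane of the root system $A_2$, with simple roots $\alpha,\beta$ of length 1. Let $\mathcal F_{\mathfrak h}$ be the polynomial algebra on generators $x_k(e)$, linear in $e\in\mathfrak h_{\mathbb C}$.

A sequence $e=(e_k)$ of Hermitian unit vectors gives a factorization
$$\mathcal F_{\mathfrak h}=\mathbb C[x_k(e_k)]\otimes\mathbb C[x_k(e_k^\perp)],$$
and we put $X_e=X\otimes1$. A root is regarded as a constant sequence. Then $C_\gamma$ is the reflection in $\gamma$, and (F2) reads
$$R_\beta(u')R_{\alpha+\beta}(u+u')R_\alpha(u)=R_\alpha(u)R_{\alpha+\beta}(u+u')R_\beta(u').\tag{3.2}$$

Let $\mathcal U=\prod_kU(2)$ act on the generators. This group is compact, so we may fix a $\mathcal U$-invariant norm. It contains $\exp(cN_\gamma)$ for imaginary $c$, and $UX_eU^{-1}=X_{Ue}$ for $U\in\mathcal U$.

*Step 2: holonomy.* Fix a generic $\mathbf u\in\mathfrak h_{\mathbb C}$ and put $u_\gamma=(\gamma,\mathbf u)$. Consider the lines $(\gamma,\cdot)=j$ in $\mathfrak h$, for roots $\gamma$ and $j\in\mathbb Z$. When a path crosses such a line with $(\gamma,\cdot)$ decreasing, multiply on the left by $R_\gamma(u_\gamma+j)$. By (2.2) and (3.2), the resulting product depends only on the endpoints of the path.

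Define $\rho$ by $(\alpha,\rho)=(\beta,\rho)=1$, and take a large $n\in\mathbb Z+\frac14$. The Weyl orbit of $n\rho$ spans a hexagon whose boundary avoids the intersection points of the lines. Let $G_\alpha(\mathbf u)$ be $C_\alpha$ times the product along the edge from $n\rho$ to $nC_\alpha\rho$. Define $G_\beta$ in the same way.

Compare the two paths from $n\rho$ to $-n\rho$ along the hexagon. By Weyl equivariance,
$$G_\alpha(C_\beta C_\alpha\mathbf u)\,G_\beta(C_\alpha\mathbf u)\,G_\alpha(\mathbf u)=G_\beta(C_\alpha C_\beta\mathbf u)\,G_\alpha(C_\beta\mathbf u)\,G_\beta(\mathbf u).\tag{3.3}$$

*Step 3: the limit $n\to\infty$.* On the edge defining $G_\alpha$, the function $(\alpha,\cdot)$ decreases from $n$ to $-n$. The functions $(\beta,\cdot)$ and $(\alpha+\beta,\cdot)$ stay in $[n,2n]$. By (2.2),
$$R_\gamma(u_\gamma+j)=\exp(-2\epsilon N_\gamma/j)+O(j^{-2}),$$
and the exponential lies in $\mathcal U$. So all partial products are bounded uniformly in $n$.

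Put $M=\lfloor\sqrt n\rfloor$. Replace each factor with $|j|>M$ by its exponential, at a total cost $O(1/M)$. On the middle segment $|(\alpha,\cdot)|<M+\frac12$, delete the factors with $\gamma\ne\alpha$, at a cost $O(M/n)$. The last segment is the mirror image of the first, traversed backwards. Therefore
$$G_\alpha(\mathbf u)=U_n^{-1}\check B_\alpha(u_\alpha)U_n+o(1),$$
where $U_n\in\mathcal U$ is the product of the exponentials on the first segment. It does not depend on $\mathbf u$.

Pass to a subsequence with $U_n\to U$, and put $e=U^{-1}\alpha$. Then $G_\alpha\to\check B_e$. By symmetry $G_\beta\to\check B_{e'}$, where $e'$ is the image of $e$ under the reflection exchanging $\alpha$ and $\beta$. Thus (3.3) becomes the braid relation for $\check B_e$ and $\check B_{e'}$.

*Step 4: the angle between $e_k$ and $e'_k$.* The Hermitian product $\sigma_k=\langle e_k,e_k'\rangle$ is real, because a reflection is self-adjoint. Over the factors of $U_n$ with $\gamma\ne\alpha$, the sum of $1/|j|$ is bounded. Hence $e_k$ equals a phase times $\alpha$, up to $O(k\epsilon)$, and $\sigma_k=-\frac12+O(k\epsilon)$.

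On the span of the generators of level $k$, $T_e$ acts as $1-d\pi$, where $d=1+t^{2k}$ and $\pi$ is the orthogonal projection onto $e_k$. Define $\pi'$ in the same way from $e'_k$. At $v=w=0$ the braid relation gives
$$(-d+d^2-d^3\sigma_k^2)(\pi-\pi')=0.$$
For the finitely many $k$ involved and small $\epsilon$, this forces $\sigma_k=-1/\tau_k$. Taking $\xi_k=x_k(e_k)$ and $\xi'_k=x_k(e'_k)$ gives (3.1). ∎

## 4. Rigidity and the proof of Theorem C

Let $\epsilon$ be generic. The term of order $v^0$ in (3.1) is $TT'\check B(w)=\check B'(w)TT'$. Using it, the term of order $v^1$ becomes
$$(G+wH')\check B(w)=\check B(w)(wG+H'),\qquad G=T'^{-1}HT'.$$
At $w=0$ this gives $G=TH'T^{-1}$. Hence
$$(H'+w\,T^{-1}H'T)\,K(w)=K(w)\,(H'+w\,TH'T^{-1}).\tag{4.1}$$

Conjugation by $T^{\pm1}$ sends $\xi'_k$ to $\xi'_k+t^{\pm k}\xi_k$ and $\eta'_k$ to $\eta'_k+t^{\mp k}\eta_k$. Write $t\xi$ for the sequence $(t^k\xi_k)$. The coefficient of $w$ in (4.1) is
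$$[H(\xi,\eta),H(\xi',\eta')]=H(\xi'+t^{-1}\xi,\;\eta'+t\eta)-H(\xi'+t\xi,\;\eta'+t^{-1}\eta).\tag{4.2}$$

**Proposition 2.** *Put $\kappa=(t-t^{-1})/\theta_1$. There are constants $c_k,d_k$ with $c_kd_k=\theta_k/k$ such that*
$$H=\kappa\big([z^0]A(z)-1\big),\qquad A(z)=\exp\Big(\sum_kc_k\xi_kz^k\Big)\exp\Big(\sum_kd_k\eta_kz^{-k}\Big).\tag{4.3}$$

*Proof.* *Step 1: every operator (4.3) solves (4.2).* The contraction of $A(z)$ with $A'(z')$ is $\phi(z'/z)$, where
$$\phi(\zeta)=e^{-\sum_k\theta_k\zeta^k/k}=\frac{(1-\omega\zeta)(1-\zeta/\omega)}{(1-t\zeta)(1-\zeta/t)}=1-\kappa^{-1}\sum_{n\ge1}(t^n-t^{-n})\zeta^n.\tag{4.4}$$
As formal series,
$$\phi(\zeta)-\phi(\zeta^{-1})=\kappa^{-1}\sum_{n\in\mathbb Z}\big((\zeta/t)^n-(t\zeta)^n\big).$$
These two delta functions give the two terms on the right of (4.2).

*Step 2: coefficient equations.* Write $H=\sum_{n\ge1}H_n$, with $H_n$ of level $n$ in $\xi$ and of level $n$ in $\eta$. Let $[\cdot]_{j,i}$ denote the part of level $j$ in $\xi'$ and level $i$ in $\eta'$.

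By Wick's theorem, the product $H(\xi,\eta)H(\xi',\eta')$ has no terms with $j>i$. So for $0\le i<j\le n$, equation (4.2) gives an identity of commutative polynomials:
$$(t^{j-i}-t^{i-j})\,[H_n(\xi+\xi',\eta+\eta')]_{j,i}=-[H_j(\xi',\eta'-\partial_\xi)]_{j,i}\;H_{n-i}(\xi,\eta).\tag{4.5}$$
Equation (4.2) is preserved by the anti-automorphism $\xi\leftrightarrow\eta$, $\xi'\leftrightarrow\eta'$. Hence (4.5) also holds with the two arguments of $H$ exchanged.

*Step 3: the shape of $H_n$.* By (2.4), $H_1=(t-t^{-1})\xi_1\eta_1$, in agreement with (4.3). Let $n\ge2$, and suppose $c_j,d_j$ have been chosen so that $H_j$ agrees with (4.3) for all $j<n$. Put
$$X=[z^n]\exp\sum_{j<n}c_j\xi_jz^j,\qquad \tilde X=[z^n]\exp\sum_{j<n}d_j\eta_jz^j.$$

In (4.5) take $i=0$ and $j<n$. Comparing the coefficients of $\xi'_j$ and $(\xi'_1)^j$ gives
$$\partial_{\xi_j}H_n=c_jc_1^{-j}\,\partial_{\xi_1}^jH_n.$$
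So, as a polynomial in $\xi$, $H_n$ lies in the span of $X$ and $\xi_n$. The same argument applies to $\eta$. Therefore
$$H_n=m_{11}X\tilde X+m_{12}X\eta_n+m_{21}\xi_n\tilde X+m_{22}\xi_n\eta_n .$$

Next take $i=0$ and $j=n$. Then (4.5) says that
$$E=-H_n(\xi,-\partial_\xi)/(t^n-t^{-n})$$
is idempotent on polynomials of level $n$. Its rank equals that of the matrix $(m_{ij})$, and its image lies in the span of $X$ and $\xi_n$. By (4.4), $\tilde X(-\partial_\xi)X=\theta_n/n-(t^n-t^{-n})/\kappa$. So the diagonal entries of $E$ on that span are
$$E_1=\frac{m_{11}}\kappa-\frac{m_{11}\theta_n}{n(t^n-t^{-n})},\qquad E_2=\frac{m_{22}}{t^n-t^{-n}} .$$

*Step 4: $m_{11}=\kappa$ and $E$ has rank one.* Suppose $n\ge3$. Equation (4.5) with $(j,i)=(2,1)$ determines the coefficient of $\xi_1^n\eta_1^n$ in $H_n$ from $H_2$ and $H_{n-1}$. By Step 1, it is the same as in (4.3). So $m_{11}=\kappa$. Then $E\ne0$ and $E_1\ne1$, so $E$ has rank one.

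Suppose $n=2$. Here $E_1=-m_{11}\theta_1^2/\big(2(t^2-t^{-2})\big)$. The trace of $H$ on level 2 of $\mathcal F$ is
$$2(t^2-t^{-2})+\tfrac12m_{11}\theta_1^2\tau_1^2+m_{22}\tau_2.$$
So (2.4) reads
$$-\tau_1^2E_1+(\tau_1^2-2)E_2=(\omega+\omega^{-1})(\tau_1^2-1)/\tau_1-1.$$
Genericity excludes $E=0$ and $E=1$. Thus $E$ has rank one and $E_1+E_2=1$. Solving the two equations gives $E_1=-\theta_1/(2\tau_1)$, that is, $m_{11}=\kappa$.

*Step 5: conclusion.* From $E_1+E_2=1$ we get $m_{22}=\kappa\theta_n/n$. Rank one then gives $m_{12}m_{21}=\kappa^2\theta_n/n$. Put $c_n=m_{21}/\kappa$ and $d_n=m_{12}/\kappa$. Then
$$H_n=\kappa(X+c_n\xi_n)(\tilde X+d_n\eta_n),$$
which completes the induction. ∎

**Proof of Theorem C.** Pass to the variables $p_k=-x_k/d_k$, so that now $\xi_k=p_k$ and $\eta_k=\tau_k\partial_{p_k}$ on $\mathcal F$. In these variables $d_k=-1$ and $c_k=-\theta_k/k$.

Let $A'_+$ and $A'_-$ be the creation and annihilation factors of $A'$. Up to the common factor $\kappa$ and a common additive constant,
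$$H'+wT^{\pm1}H'T^{\mp1}\quad\text{is}\quad[z^0]\,A'_+(z)\big(1+wA(t^{\pm1}z)\big)A'_-(z).$$
In (4.1), move $K$ past $A'_-$ on the left side and past $A'_+$ on the right side. This shifts the arguments of $K$. Comparing coefficients of the pure powers of $\xi'_1$ and of $\eta_1'$ gives every mode of the identity
$$\big(1+wA(z/t)\big)\,K\big(p_k+z^{-k},\,\eta_k\big)=K\big(p_k,\,\eta_k+\theta_kz^k/k\big)\,\big(1+wA(tz)\big).\tag{4.6}$$

The creation factor of $\Lambda(z)$ is $\exp\sum_k\theta_kp_kz^k/(k\tau_k)$. Multiply (4.6) by it on the left, and by the annihilation factor of $\Lambda(z)$ on the right. This undoes the shifts:
$$\mathcal T^-(z)\,K=K\,\mathcal T^+(z),\qquad \mathcal T^\pm(z)=\Lambda(z)+w:\!\Lambda(t^{\pm2}z)^{-1}\!:.\tag{4.7}$$
Finally, $T\Lambda(z)T^{-1}=\,:\!\Lambda(t^2z)^{-1}\!:$. So $\check B=TK$ intertwines $\mathcal T_u$ with $\mathcal T_{-u}$. ∎

## 5. Free fermions at $\epsilon=1/2$

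The value $\epsilon=1/2$ is not generic, and $\Lambda(z)$ is singular there. We therefore approach it through generic values.

Let $\mathcal I=(x_1,x_3,x_5,\dots)$, and let $\Pi$ be the projection onto $\mathbb C[x_2,x_4,\dots]$ with kernel $\mathcal I$. Put $q=e^{\pi i\nu}$. It is not a root of unity.

**Proposition 3.** *Let $\epsilon=1/2$. There are nonzero constants $g_j$, with $g_1=1$, such that the Schur functions with power sums $g_jx_{2j}$ satisfy*
$$\Pi K(w)\,s_\lambda=\prod_{m\in I^+}\frac{1+wq^{-m}}{1-wq^{-m}}\prod_{n\in I^-}\frac{1-wq^n}{1+wq^n}\;s_\lambda.\tag{5.1}$$

*Proof.* Let $\delta=1+t^2\to0$. Then $q_1\to q$, $q_2\to-q^{-1}$, and $\tau_k=O(\delta)$ for odd $k$. In Steps 1–3 we use the variables $p_k$ and work coefficientwise in $w$ and $z$.

*Step 1: $K$ has a limit.* Write $K=\sum_nw^nK^{(n)}$. The negative powers of $z$ in (4.6) express
$$K^{(n)}(p_k+z^{-k},\eta_k)-K^{(n)}(p_k,\eta_k)$$
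in terms of $K^{(n-1)}$ and $A$, with finite sums for each coefficient. The map $F(p_k)\mapsto F(p_k+z^{-k})-F(p_k)$ is defined over $\mathbb Q$ and is injective on polynomials without constant term.

By induction, the coefficients of $K^{(n)}(p,\eta)$ are Laurent polynomials in $t$ and $\omega$. So $K$ converges as $\delta\to0$. Each odd $\eta_k$ carries a factor $O(\delta)$, and therefore
$$\Pi K=O(\delta^r)\quad\text{on }\mathcal I^r.\tag{5.2}$$
Put $\bar K=\lim\Pi K\Pi$.

*Step 2: fusion.* Multiply $\mathcal T^\pm(z)\mathcal T^\pm(z')$ by $\exp\big(-\sum_k\theta_k(z'/z)^k/(k\tau_k)\big)$. The result is a sum of four normally ordered products. The two mixed ones have coefficients $w\phi(tz'/z)$ and $w\phi(t^{-1}z'/z)$. All matrix elements are rational, so we may put $z'=-z$.

After subtracting a constant, (4.7) gives $X^-K=KX^+$, where
$$X^\pm=\,:\!\Lambda(z)\Lambda(-z)\!:+\,w^2:\!\Lambda(t^{\pm2}z)^{-1}\Lambda(-t^{\pm2}z)^{-1}\!:+\,w\,\frac{(1+q_1)(1+q_2)}{2\delta}\,Z^\pm .$$
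Here $Z^\pm=M^\pm(z)+M^\pm(-z)-2$, and
$$M^\pm(z)=\exp\Big(\sum_k\frac{\theta_k}{k\tau_k}\big(1-(-t^{\pm2})^k\big)p_kz^k\Big)\exp\Big(\sum_k\big(1-(-t^{\mp2})^k\big)z^{-k}\partial_{p_k}\Big).$$
The first two terms of $X^\pm$ involve only even modes, so they commute with $\Pi$.

All coefficients in the exponents of $M^\pm$ are $O(\delta)$, except those of the odd $p_k$, which are bounded. Let $\varrho(z)$ be the exponential of these odd terms, so $\varrho(-z)=\varrho(z)^{-1}$. Then
$$Z^\pm=\varrho+\varrho^{-1}-2+O(\delta),$$
and $\varrho+\varrho^{-1}-2$ has coefficients in $\mathcal I^2$. By (5.2),
$$\Pi K(1-\Pi)Z^+\Pi=O(\delta^2).$$
In $\Pi Z^-$ the odd first-order derivatives cancel between $z$ and $-z$. So also $\Pi Z^-(1-\Pi)=O(\delta^2)$. It follows that
$$\bar X^-\bar K=\bar K\bar X^+,\qquad \bar X^\pm=\lim\Pi X^\pm\Pi .$$

To write these limits, put $\mathsf p_j=\frac12(q^j-q^{-j})p_{2j}$ and
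$$\mathcal V_\pm(z)=\exp\Big(\pm\sum_j\frac{q^j-q^{-j}}j\mathsf p_jz^{2j}\Big)\exp\Big(\pm\sum_j(q^j-q^{-j})z^{-2j}\partial_{\mathsf p_j}\Big).$$
Since $1-t^{\pm4j}=\pm2j\delta+O(\delta^2)$,
$$\bar X^\pm=\mathcal V_++w^2\mathcal V_-\pm w(q-q^{-1})\sum_{j\ge1}(q^j-q^{-j})\big(\mathsf p_jz^{2j}-jz^{-2j}\partial_{\mathsf p_j}\big).$$

*Step 3: fermions.* We use the boson–fermion correspondence [21]. The Schur function $s_\lambda(\mathsf p)$ is the state with particles at $m/2$ for $m\in I^+$ and holes at $-n/2$ for $n\in I^-$. For $r,r'\in\mathbb Z+\frac12$, let $E_{rr'}=\,:\!\psi_r\psi^*_{r'}\!:$. Then
$$\mathsf p_j=\sum_rE_{r+j,r},\qquad j\partial_{\mathsf p_j}=\sum_rE_{r-j,r},$$
$$\mathcal V_\pm=1\pm(q-q^{-1})\sum_{r,r'}q^{\pm(r+r')}z^{2(r-r')}E_{rr'}.$$
On substituting, the coefficient of $E_{rr'}$ factorizes:
$$\bar X^\pm=1+w^2+(q-q^{-1})\sum_{r,r'}(q^r\mp wq^{-r})(q^{r'}\pm wq^{-r'})\,z^{2(r-r')}E_{rr'} .$$

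Let $\mathcal D$ be the diagonal operator that fixes the vacuum and rescales $\psi_r$ by $(q^r+wq^{-r})/(q^r-wq^{-r})$, and $\psi^*_r$ by the inverse. Its eigenvalues are those in (5.1), and $\bar X^-\mathcal D=\mathcal D\bar X^+$. So $\mathcal D^{-1}\bar K-1$ commutes with $\bar X^+$ and kills $1$.

If this operator were nonzero, its lowest coefficient in $w$ would commute with $\mathcal V_+(z)$ and kill $1$. But $1$ is cyclic for the modes of $\mathcal V_+$. Indeed, $\mathcal V_+(z_1)\cdots\mathcal V_+(z_l)1$ is an invertible scalar series times
$$\exp\sum_j\frac{q^j-q^{-j}}j\,\mathsf p_j\sum_iz_i^{2j},$$
and the coefficients of these exponentials span $\mathbb C[\mathsf p]$. Hence $\bar K=\mathcal D$.

*Step 4: return to the variables $x_k$.* Replacing $\chi_k$ by $c^k\chi_k$ does not affect level-preserving operators. So we may fix $\chi_2=2/(q-q^{-1})$.

By (4.3), the coefficients of $p_{2j}\partial_{p_2}^j$ and of $p_2^j\partial_{p_{2j}}$ in $H$ have finite nonzero limits. In the variables $x$, these coefficients are multiplied by $\chi_{2j}/\chi_2^j$ and by its inverse. There they converge too, because $H$ is holomorphic in $\epsilon$. So $\chi_{2j}$ has a finite nonzero limit. Put $g_j=\frac12(q^j-q^{-j})\lim\chi_{2j}$. ∎

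From now on $\epsilon=1/2$. Then $u=y-\frac12$ and $w=-e^{2\pi iy}$. Since $\sum_{I^+}m+\sum_{I^-}n=2|\lambda|$, the eigenvalue in (5.1) equals
$$(-1)^{|\lambda|}\prod_{I^+}\frac{\sin\pi(y-m\nu/2)}{\sin\pi(y+m\bar\nu/2)}\prod_{I^-}\frac{\sin\pi(y-n\bar\nu/2)}{\sin\pi(y+n\nu/2)}=(-1)^{|\lambda|}\frac{\Gamma_\lambda(y)}{\Gamma_{\lambda'}(1-y)} .$$
The operator $T$ negates each $x_{2j}$, so $Ts_\lambda=(-1)^{|\lambda|}s_{\lambda'}$. Thus
$$\Pi\check B(u)\,s_\lambda=\frac{\Gamma_\lambda(y)}{\Gamma_{\lambda'}(1-y)}\,s_{\lambda'}.\tag{5.3}$$

## 6. Proof of Theorem A and Corollary B

Here the $g_j$ are the constants of Proposition 3. Their values are computed in Section 7.

**The quotient.** On $\mathcal F$ we have $\mathsf S\,\mathbf i_n(a)=\mathbf i_n(Q-a)\mathsf S$. By (F3), $C\mathbf i_n(a)=\mathbf i_n(-a)C$. So $\mathsf R\,\mathbf i_n(a)=\mathbf i_n(a-Q)\mathsf R$.

The term $J^{n+1}$ of $W_{n+1}$ gives $\mathbf i_n=\gamma_ny^nx_n+O(y^{n-1})$, with a constant $\gamma_n\ne0$. Moving $\mathbf i_n$ through the product that defines $Y$, we get
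$$\mathbf i_n(a)\,Y(u)=\gamma_n\,Y(u)\,x_n.$$
In particular the $\mathbf i_n$ commute, and $Y(u)\mathcal I=\sum_n\mathbf i_n\mathcal F$.

Apply monomials in the $y^{-n}\mathbf i_n$ to monomials in the $x_{2j}$. As $a\to\infty$, these vectors tend to nonzero multiples of the monomial basis of $\mathcal F$. So the monomials in the $x_{2j}$ give a basis of $V^{\rm quo}$. The projection $\Pi_a$ onto their span along $\sum_n\mathbf i_n\mathcal F$ is rational in $a$ and tends to $\Pi$.

**Existence and completeness.** For $|\lambda|=k$, define
$$F_\lambda(a)=Q^k\,Y(u)s_\lambda/\Gamma_\lambda(y).$$
This is formula (1.3). By (2.3) and (5.3),
$$\mathsf SF_\lambda(a)\equiv F_{\lambda'}(Q-a),\qquad CF_\lambda(a)\equiv\frac{\Gamma_{\lambda'}(-y)}{\Gamma_{\lambda'}(1-y)}F_{\lambda'}(-a).$$
The last ratio equals $\varpi_\lambda(a)/\varpi_{\lambda'}(-a)$. This proves (1.2).

As $|y|\to\infty$ with $\operatorname{Re}y\ge\frac12$, we have $\Gamma_\lambda\sim y^k$, and so
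$$F_\lambda(a)=a^k\big(s_\lambda+O(1/a)\big).\tag{6.1}$$
For $\operatorname{Re}y\le\frac12$ and $|y|$ large,
$$\Pi_aF_\lambda(a)=\Pi_a\mathsf S^{-1}F_{\lambda'}(Q-a)=O(a^k).$$
The meromorphic function $\Pi_aF_\lambda$ is thus $O(a^k)$ outside a disc, so it is rational. Hence $f_\lambda=\iota_a^{-1}F_\lambda$ defines an element of $V^{\rm quo}$.

By (6.1), the $f_\lambda$ form a basis of $V^{\rm quo}$. Monomials in the $\mathbf i_n$ applied to them span $V$, by induction on the level. A dimension count shows that they form a basis.

**Polynomiality.** The $\mathbb C[a]$-span of the $L_{-\mu}\Phi_a$ in level $2k$ of $V^{\rm quo}$ is a free module of full rank. The coordinates of $f_\lambda$ in a basis of this module are rational. They are regular wherever $f_\lambda$ has a holomorphic representative.

We have two representatives, $\iota_a^{-1}F_\lambda(a)$ and $\iota_{Q-a}^{-1}F_{\lambda'}(Q-a)$. Every pole of the first lies at a point $P=ib+jb^{-1}$, with $i,j\in\mathbb Z$, of one of two kinds:

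- for poles of $\iota_a^{-1}Y$, both $i$ and $j$ are negative, by (F1);
- for poles of $1/\Gamma_\lambda$, one of $i,j$ is even, and the other is odd and negative.

The poles of the second representative lie at the negatives of such points. Since $b^2\notin\mathbb Q$, the two sets are disjoint. So the coordinates have no poles.

**Normalization.** Let $\ell$ be the functional on $V$ with $\ell(\Phi_a)=1$ and $\ell\circ L_{-j}=\delta_{j,2}\,\ell$ for $j\ge1$. On level $2k$ it is the coefficient of $L_{-2}^k\Phi_a$.

We check that $\ell\circ\mathbf i_n=0$. Split $L(z)=L_++L_-$, with $L_+=\sum_{j\ge2}L_{-j}z^{j-2}$. Normal ordering puts $L_+$ and its derivatives on the left, where $\ell$ replaces them by constants. What remains is a polynomial with constant coefficients in $L_-=L_{-1}z^{-1}+O(z^{-2})$ and its derivatives. Its residue is a multiple of $L_{-1}$, and $\ell\circ L_{-1}=0$.

So $\ell(f_\lambda)$ is well defined, and it is a polynomial in $a$. By (2.1) and (6.1), as $y\to+\infty$ it tends to the coefficient of $x_2^k$ in $s_\lambda$. That coefficient is $1/h_\lambda$. Hence $\ell(f_\lambda)=1/h_\lambda$.

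**Uniqueness.** Relations (1.2) imply that $v=\Gamma_\lambda F_\lambda$ solves $\mathsf R(P)v(a)\equiv v(a-Q)$. Suppose $\tilde F_\lambda\equiv\sum_\mu r_{\lambda\mu}(a)F_\mu$ is another rational solution of (1.2). Then $r_{\lambda\mu}\Gamma_\lambda/\Gamma_\mu$ is periodic in $y$. If it is nonzero, it is asymptotic to a multiple of a power of $y$, so it is constant. Then $\Gamma_\lambda/\Gamma_\mu$ is rational.

Far to the left, the poles of $\Gamma_\lambda$ lie in the classes $-m\bar\nu/2$ and $-n\nu/2$ modulo $\mathbb Z$. Its zeros lie in the classes $m\nu/2$ and $n\bar\nu/2$. Since $\nu\notin\mathbb Q$, these classes are all distinct as $m,n$ run over the odd positive integers. They therefore determine $\lambda$, and so $\mu=\lambda$. The normalization gives $r_{\lambda\lambda}=1$.

**Corollary B.** We have
$$D_{\lambda'}(1-y)=D_\lambda(y),\qquad D_{\lambda'}(-y)=D_\lambda(y)\,\varpi_\lambda(a)/\varpi_{\lambda'}(-a).$$
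By (1.2), each reflection sends $D_\lambda F_\lambda$ to $D_{\lambda'}F_{\lambda'}$ at the reflected point. These vectors form a basis of the quotient. So (1.5) is equivalent to
$$\Omega_{\lambda'\mu'}(-y)=\Omega_{\lambda\mu}(y)=\Omega_{\lambda'\mu'}(1-y).$$
∎

## 7. The constants $g_k$

It remains to prove (1.4). The power sum $g_kx_{2k}$ is the alternating sum of the hook Schur functions. Apply $Q^k\ell\,\iota_a^{-1}Y$ to this identity and use $\ell(f_\lambda)=1/h_\lambda$. With $\rho=r+\frac12$,
$$g_kQ^k\,\ell\big(\iota_a^{-1}Yx_{2k}\big)=\frac1{k!}\sum_{r=0}^{k-1}(-1)^r\binom{k-1}r\frac{\Gamma(y-\rho\bar\nu+k\bar\nu)\,\Gamma(y+\rho\nu)}{\Gamma(y-\rho\bar\nu)\,\Gamma(y+\rho\nu-k\nu)} .\tag{7.1}$$
We compare the two sides as $y\to+\infty$.

**The right side.** The ratio of Gamma functions has an expansion $\sum_jy^{k-j}G_j(\rho)$, where $G_j$ is a polynomial of degree at most $j$. The coefficient of $\rho^j$ in $G_j$ is the same as in $(1-\bar\nu\rho)^{k\bar\nu}(1+\nu\rho)^{k\nu}$. The sum over $r$ is a finite difference of order $k-1$, so it kills the terms with $j<k-1$.

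Substitute $\zeta=\rho/(1+\nu\rho)$ and integrate by parts:
$$\operatorname{Res}\,\rho^{-k}(1-\bar\nu\rho)^{k\bar\nu}(1+\nu\rho)^{k\nu}d\rho=k\operatorname{Res}\,\zeta^{-k}(1-\zeta)^{k\bar\nu-1}d\zeta=(-1)^{k-1}k\binom{k\bar\nu-1}{k-1}.$$
So the right side of (7.1) is $\binom{k\bar\nu-1}{k-1}y+O(1)$.

**The left side.** Give weight 1 to $P$ and to every $x_j$. Put $\mathsf j(z)=-P/z+\sum_jx_jz^{j-1}$, and define $l_j$ by
$$-\tfrac14\,\mathsf j^2=-\frac{P^2}{4z^2}+\sum_{j\ge1}l_jz^{j-2}.$$
The $l_j$ have weight 2 and are polynomial generators over $\mathbb C[P^{\pm1}]$. By (1.1), $L_{-j}$ equals $l_j+\frac12jQx_j$ plus an operator of weight 0.

Hence $\mathsf R=1+\mathfrak d$ up to terms of weight at most $-2$. Here $\mathfrak d$ is the derivation with $\mathfrak dP=0$ and $\mathfrak d\,l_j=-jQx_j$. Equivalently,
$$(2Q\partial_P+\mathfrak d)\,\mathsf j=2Q\,\partial_z\mathsf j/\mathsf j .$$

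The asymptotic series $v=Yx_n$ satisfies $v(P-2Q)=\mathsf R(P)v(P)$. So its part of top weight is killed by $2Q\partial_P+\mathfrak d$.

Since $\mathfrak d=-2QN/P+O(P^{-2})$, the highest power of $P$ in any nonzero level-$n$ element of the kernel of $2Q\partial_P+\mathfrak d$ is $P^n$. Such an element is therefore determined by its coefficient of $P^n$. For $v$ this coefficient is $(2Q)^{-n}x_n$. Also $\operatorname{Res}_z\mathsf j^{\,n+1}$ lies in the kernel, because its image is the residue of a total derivative. Therefore
$$Yx_n=\frac{\operatorname{Res}_z\mathsf j^{\,n+1}}{(n+1)(-2Q)^n}+\text{terms of lower weight}.$$

On top-weight parts, $\ell\,\iota_a^{-1}$ is the substitution $l_j\mapsto\delta_{j,2}$, that is,
$$\mathsf j\mapsto-\frac Pz\Big(1-\frac{4z^2}{P^2}\Big)^{1/2}.$$
For $n=2k$ this gives
$$\ell\big(\iota_a^{-1}Yx_{2k}\big)=(-1)^{k-1}Q^{1-2k}\,\frac{(2k-1)!!}{2^{k-1}k!}\,y+O(1).$$
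Comparing the two sides of (7.1) gives (1.4). This completes the proof of Theorem A. ∎

**A check against the known basis.** At level 4, the vectors found in [3] are proportional to
$$\Big(L_{-2}^2+\Big[\frac{2c-32}9\pm\frac23(b-b^{-1})(2a-Q)\Big]L_{-4}\Big)\Phi_a .$$
By (2.1), their leading terms in $\mathcal F$ are $a^2\big(x_2^2\pm\frac43(b-b^{-1})x_4\big)$. Formula (1.4) gives $g_2=\frac43(b-b^{-1})$. So these leading terms are $2a^2s_{(2)}$ and $2a^2s_{(1,1)}$, as (6.1) requires.
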